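\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\RE}{{\mathbb R}}
\newcommand{\CO}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\LL}{{\mathsf L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\rsp}{{\mathfrak{sp}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
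\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\pdr}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A converse to projective flatness in geometric quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a symplectic vector space, orthogonal projection defines a projectively
flat connection on the bundle of quantum Hilbert spaces.
We determine all families of compact K\"ahler phase spaces over a
quasi-projective base for which this remains true at large levels.
They are exactly the twisted linear families, in which a linear phase space
is coupled, through commuting Hamiltonians, to a K\"ahler manifold whose
polarisation does not move.
There is no restriction on the dimension or on the K\"ahler metrics.
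If the trace-free curvature merely tends to zero along a subsequence of levels,
then it vanishes identically at all large levels.
The classification persists after twisting by any power of the canonical bundle
other than the square root.
It holds for the square root, that is, with metaplectic correction, when the
metrics have constant scalar curvature.
In particular, the polarisation cannot vary if the phase space has finite
fundamental group or non-zero Euler characteristic.

\medskip\noindent
Keywords: geometric quantisation, projectively flat bundles, direct images,
Hermitian symmetric spaces\\
MSC(2020): Primary 53D50; Secondary 32G05, 32G20, 32M15
\end{abstract}

\section{Introduction}

Geometric quantisation attaches a Hilbert space to a phase space and a
polarisation, and one would like the result not to depend on the latter.
For complex polarisations there is an obvious way to compare the spaces.
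They all lie in the pre-quantum Hilbert space, so orthogonal projection gives
a connection on the bundle which they form.
On a symplectic vector space with its linear polarisations, this connection is
projectively flat \cite{ADPW}.
Metaplectic correction makes it flat, and its parallel transport is a rescaled
projection \cite{KW}.
Wu \cite{Wu} established the same picture for linear fermions, and suggested
that it should guide the quantisation of more general phase spaces.

One cannot expect as much on the space of all polarisations of a compact
manifold.
Ginzburg and Montgomery \cite{GM} ruled out natural projectively flat
connections there for a broad class of manifolds, and asked whether the
curvature of the projection connection at least tends to zero with Planck's
constant.
Its asymptotics were found by Foth and Uribe \cite{FU}, by Charles \cite{Ch}
and, for general fibrations, by Ma and Zhang \cite{MZ}.
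What remains is to ask on which smaller families the connection is projectively
flat.
The families of main interest are invariant under a discrete group and descend
to a quasi-projective moduli space, as for abelian varieties and for
Chern--Simons theory.
In the latter case there is a projectively flat connection
\cite{Hi,ADPW,An}, but it is not defined by projection from the
finite-dimensional phase space.

Several special cases of the question have been studied.
Berndtsson \cite{Be} characterised the vanishing of the curvature for adjoint
line bundles with semi-positive metrics.
Wan and Wang \cite{WW} studied the fibrations on which the leading term
vanishes.
For cotangent bundles of compact symmetric spaces with adapted complex
structures, projective flatness with half-forms singles out the group manifolds
\cite{LS,Sz}.
Asymptotic projective flatness also occurs in a different limit, where the
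number of particles grows \cite{Eum}.

The purpose of this paper is to answer the question for all families of compact
K\"ahler manifolds over a quasi-projective base (Theorem~\ref{main}).
Linear systems are not the only solutions.
The theorem of \cite{ADPW} holds exactly, with the same curvature, on a larger
class which we call twisted linear.
It contains, for example, ruled surfaces over a varying elliptic curve.
Our main result is that there are no further solutions, even asymptotically.
It covers the uncorrected quantisation and every twist by a power $s\ne\hf$ of
the canonical bundle, for arbitrary K\"ahler metrics.
For $s=\hf$ we prove it when the metrics have constant scalar curvature; we do
not settle $s=\hf$ for arbitrary metrics.

The curvature asymptotics give only a scalar condition: the variation of the
complex structure has the same length at all points of the phase space.
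We turn this into a structure theorem by regarding each tangent space as a
variation of Hodge structure over the base.
The main tool is a foliated form of Schmid's theorem of the fixed part
\cite{Sch}.
The idea of such a theorem is due to Filip \cite{Fi}, who proved it for the
Kontsevich--Zorich cocycle; we prove the version we need.
We also use Calabi's method of polarising real-analytic identities \cite{Ca},
and an argument modelled on the one for K\"ahler nilmanifolds \cite{BG}.

The paper is arranged as follows.
In \S\ref{fam} we recall the curvature asymptotics, define twisted linear
families and state the classification.
In \S\ref{lin} we compute their curvature and parallel transport.
The converse is proved in \S\ref{rig}.
In \S\ref{con} we comment on the hypotheses.
Appendix~\ref{A} contains two facts about the Lie algebra generated by a family
of linear complex structures.

\section{Quantisation of families}\label{fam}

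\subsection{The bundle of Hilbert spaces and its curvature}

By a {\em family} we mean a pair $(X,\ell)$ of the following kind.
The map $\pi\colon X\to B$ is a proper holomorphic submersion onto a connected
complex manifold, with connected fibres $X_b$ of dimension $n$.
The Hermitian holomorphic line bundle $\ell\to X$ has curvature
$\F^\ell=\om_X/\ii$, and $\om_X$ is K\"ahler on each fibre.
Let $\KK$ be the relative canonical bundle, with the induced metric.

Fix $s\in\hf{\mathbb Z}$.
If $s$ is not an integer, we assume that the fibres are spin and choose
$\sqrt\KK$ locally over $B$.
Over a relatively compact open subset of $B$ and for large $k$, the spaces
\[ \HH^{k,s}_b=H^0(X_b,\ell^k\otimes\KK^s) \]
form a holomorphic vector bundle.
We give it the $L^2$ metric for the Liouville measure, and denote the curvature
of its Chern connection by $\F^{k,s}$.

A holomorphic family $J_b$ of compatible complex structures on a fixed
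pre-quantised manifold $(M,\om)$ is the case $X=B\times M$.
Here ``holomorphic'' means that $T^{0,1}_{J_b}$ depends holomorphically on $b$
at each point of $M$.
In this case $\HH^{k,0}$ is a holomorphic sub-bundle of
$B\times L^2(M,\ell^k)$, and its Chern connection is the projection connection.

For $u\in T_b^{1,0}B$, let $u^H$ be the lift which is $\om_X$-orthogonal to the
fibre.
Define real functions on $X_b$ by
\[ c(u)=\F^\ell(u^H,\bar u^H),\qquad\kappa(u)=\F^\KK(u^H,\bar u^H). \]
Let $T_k(f)$ be the Toeplitz operator of $f$ on $\HH_b^{k,s}$.
We use the first two terms of the expansion in \cite{MZ}; see \cite{FU,Ch} for
families of polarisations.

\begin{thm}\label{MZ} {\rm(\cite{MZ})}
In operator norm,\\
1. $\F^{k,s}(u,\bar u)=k\,T_k(c(u))+O(1)$;\\
2. if $c$ is constant along the fibres, then
$\F^{k,s}(u,\bar u)=k\,c(u)+(s-\hf)\,T_k(\kappa(u))+O(k^{-1})$.
\end{thm}

We say that $\HH^{k,s}$ is {\em asymptotically projectively flat} if, for each
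$u$, the distance from $\F^{k,s}(u,\bar u)$ to the scalar operators has lower
limit zero as $k\to\infty$.
Let $\tilde B$ be the universal cover of $B$ and let $\Gamma=\pi_1(B)$.

\begin{prop}\label{first}
1. If $\HH^{k,s}$ is asymptotically projectively flat, then $c$ is constant
along the fibres.
If $s\ne\hf$, so is $\kappa$.\\
2. If $c$ is constant along the fibres, then $X=(\tilde B\times M)/\Gamma$.
Here $\Gamma$ acts symplectically on a fibre $(M,\om)$, the horizontal leaves
are the images of $\tilde B\times\{x\}$, and the complex structures $J_b$ of the
fibres form a $\Gamma$-equivariant holomorphic family on $M$.
\end{prop}

\pf
1. We have $\|T_k(f)\|\to\max|f|$ \cite{BMS}.
Hence the distance from $T_k(f)$ to the scalars tends to half the oscillation
of $f$.
Now apply Theorem~\ref{MZ}.\\
2. Let $U,U'$ be horizontal lifts of vector fields and let $v$ be vertical.
By hypothesis $\om_X(U,U')$ is constant along the fibres, so $d\om_X=0$ gives
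$\om_X([U,U'],v)=v\,\om_X(U,U')=0$.
Thus the horizontal distribution is integrable.
Its transport is symplectic, again because $d\om_X=0$.
Its leaves are complex since $\om_X$ has type $(1,1)$.
Finally, integrability of $T^{0,1}X$ says that $J_b$ is holomorphic in $b$.
\qed

In the situation of part~2, $\ell$ with its connection is, locally over $B$,
the tensor product of pull-backs from $M$ and from $B$.
At $x\in M$, the form $\kappa$ is the curvature of the line bundle
$b\mapsto\det T^{0,1}_{J_b}(x)$ on $\tilde B$.
Equivalently, it is the pull-back of the invariant metric of the Siegel space
by $b\mapsto J_b(x)$, and it is a fixed positive multiple of $\tr(\dot J^2)$.

\subsection{Twisted linear families}

Let $J_b$ be a holomorphic family of compatible complex structures on a compact
manifold $(M,\om)$, and let $\tilde M$ be the universal cover of $M$.

\begin{defn}\label{tl}
The family is {\em twisted linear} if there are a real vector space $W$ with
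linear complex structures $j_b$, and a submersion $q\colon\tilde M\to W$
equivariant under an affine action of $\pi_1(M)$, with the following
properties.

(i) The map $q$ is $(J_b,j_b)$-holomorphic for each $b$, and the complex
structure of its fibres is independent of $b$.

(ii) For $w\in W$, let $Y_w$ be the lift of $w$ which is $\om$-orthogonal to
the fibres of $q$.
The flow of $Y_w$ preserves the complex structure of the fibres and all the
functions $t(w',w'')=\om(Y_{w'},Y_{w''})$.

\noindent A family $(X,\ell)$ is twisted linear if $c$ is constant along the
fibres and the family $J_b$ of Proposition~\ref{first}.2 is twisted linear.
\end{defn}

Since $d\om=0$, the flow of $Y_w$ preserves the symplectic form of the fibres
of $q$.
For the same reason, the vertical field $[Y_w,Y_{w'}]$ satisfies
\begin{equation}\label{ham}
\om([Y_w,Y_{w'}],v)=v\,t(w,w')
\end{equation}
for vertical $v$.
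By (ii), the flows therefore preserve these fields, as well as the volume of
$\tilde M$.
So the $Y_w$ generate a two-step nilpotent Lie algebra.
They are complete, because the length of $Y_w$ is constant along its flow.

This gives a normal form.
Put $N=q^{-1}(0)$.
The map $(w,y)\mapsto\exp(Y_w)y$ identifies $\tilde M$ with $W\times N$, and
\[ \om=\om_N+\hf\,d\big(t(w,dw)\big). \]
Here $t\colon N\to\bigwedge^2W^*$ is a moment map for commuting Killing fields
on the K\"ahler manifold $N$.
Its values are symplectic forms on $W$ compatible with every $j_b$.
When $t$ is constant, $\tilde M$ is the K\"ahler product of $N$ and a linear
phase space.

For an example with non-constant $t$, take a family of abelian varieties over
$B$ and a relatively ample line bundle $\Theta$.
Give $\Theta$ a metric whose curvature is translation-invariant on the fibres
and vanishes along the flat horizontal leaves.
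Let $N$ be a compact pre-quantised K\"ahler manifold with a circle action whose
moment map is positive.
The bundle with fibre $N$ associated with the unit circle bundle of $\Theta$,
with its coupling form, is a twisted linear family.
For $N={\mathbb P}^1$ it is ${\mathbb P}({\mathcal O}\oplus\Theta)$.
Such metrics are classical instances of the Calabi ansatz; see \cite{ACGT}.

\subsection{The classification}

\begin{thm}\label{main}
Let $(X,\ell)$ be a family over a smooth quasi-projective variety $B$.
Suppose that $s\ne\hf$, or that every fibre has constant scalar curvature.
The following statements are equivalent:

(a) $\HH^{k,s}$ is asymptotically projectively flat;

(b) over each relatively compact open subset of $B$, the bundle $\HH^{k,s}$ is
projectively flat for all large $k$;

(c) $(X,\ell)$ is twisted linear.
\end{thm}

\pf
Clearly (b) implies (a), and (c) implies (b) by Theorem~\ref{flat}.
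Assume (a).
By Proposition~\ref{first}, $c$ is constant along the fibres.
So is $\kappa$, by the same proposition if $s\ne\hf$ and by
Proposition~\ref{csc} otherwise.
Now (c) follows from Theorem~\ref{struct}.
\qed

\begin{cor}\label{rigid}
Under the hypotheses of Theorem~\ref{main}, suppose that (a) holds.
If the fibre has finite fundamental group or non-zero Euler characteristic,
then $J_b$ is independent of $b$.
\end{cor}

\pf
If $J_b$ varies, then $W\ne0$.
A compact manifold has no submersion to $W$, so $\pi_1(M)$ is infinite.
Moreover $TM$ has a flat complex quotient bundle of positive rank, so its top
Chern class vanishes rationally.
\qed

The corollary applies to Fano manifolds, to simply connected Calabi--Yau and
hyperk\"ahler manifolds, and to curves of genus at least two.
For a family of such manifolds with varying moduli, no choice of metric on
$\ell$ makes the uncorrected $L^2$ connection even asymptotically projectively
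flat.
This includes the moduli spaces of stable bundles of fixed determinant and
coprime rank and degree, on which Hitchin's connection exists.

\section{Quantisation of twisted linear families}\label{lin}

In this section $B$ is arbitrary.

\begin{thm}\label{flat}
Let $(X,\ell)$ be twisted linear and let $s\in\hf{\mathbb Z}$.
Over any relatively compact open subset of $B$ and for large $k$,
\[ \F^{k,s}(u,\bar u)=\big(k\,c(u)+(s-\hf)\,\kappa(u)\big)\,\id, \]
where $c(u)$ and $\kappa(u)$ are constants.
In particular, for a twisted linear family of polarisations of $(M,\om)$,\\
1. the bundle $\HH^{k,0}$ is projectively flat, and the corrected bundle
$\HH^{k,1/2}$ is flat;\\
2. over a simply connected base, the parallel transport in $\HH^{k,0}$ from $b$
to $b'$ is, up to a phase, $\big(\det\frac{j_b+j_{b'}}2\big)^{1/4}$ times the
orthogonal projection.
\end{thm}

\subsection{Horizontal derivatives}

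We work near a point $b_0\in B$.
A line bundle pulled back from $B$ only adds a scalar to the curvature, so we
may assume that $\ell$ is pulled back from $M$ and that $c=0$.

On $\tilde M$, the canonical bundle of $J_b$ is the tensor product of the
canonical bundle of the fibres of $q$ and the line
$\lambda_b=\det(W_b^{1,0})^*$.
Give $\lambda_b$ the norm determined by a fixed volume form on $W$.
The squared norm on $\KK$ is then the product of the squared norms of the two
factors, divided by $\Pf t$.
Each element of $\pi_1(M)$ acts on $\lambda_b$ by a product of eigenvalues of
its linear part.
This number is continuous in $b$, hence constant.
Therefore $\KK=\KK_{b_0}\boxtimes\lambda$ as Hermitian bundles, and $\kappa$ is
the curvature of $\lambda$.

Let $\LL=\ell^k\otimes\KK_{b_0}^s$.
Define $A_w$, for $w\in W^\CO$, on sections of $\LL$ over $\tilde M$ as follows.
It acts on $\ell$ by the covariant derivative along $Y_w$, on the canonical
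bundle of the fibres by the Lie derivative, and trivially on $\lambda_{b_0}$.
Definition~\ref{tl} and (\ref{ham}) give three properties.

(A1) For real $w$, the operator $A_w$ is formally skew-adjoint.
Every $A_w$ preserves the sections which are holomorphic along the fibres of
$q$.

(A2) A section is $J_b$-holomorphic if and only if it is holomorphic along the
fibres and is killed by $A_w$ for all $w\in W_b^{0,1}$.
These $A_w$ commute with each other, since $t$ has type $(1,1)$.

(A3) The commutator $[A_w,A_{w'}]$ commutes with every $A_{w''}$.
It equals $-\ii k\,t(w,w')$ plus a first-order operator in the covariant
derivative of $\LL$, whose coefficients are independent of $k$.

Thus $\HH^{k,s}$ is the tensor product of $\lambda^s$ and a holomorphic
sub-bundle $\HH'$ of $B\times L^2(M,\LL)$.
It remains to show that $\HH'$ has curvature $-\hf\kappa$.

\subsection{Curvature and parallel transport}

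\noindent{\em Proof of Theorem~\ref{flat}:}
Choose a basis $e_i$ of $W_{b_0}^{1,0}$.
Then $W_b^{0,1}$ is spanned by the vectors
$\bar e_{\bar i}+Z_{\bar i}^j(b)e_j$.
Put $\mu=\pdr_uZ$, so that $\kappa(u)=\tr(\mu\bar\mu)$, and let
$C_{\bar ij}=[A_{\bar i},A_j]$.
Differentiating the commutation relations in (A2), we get
\begin{equation}\label{sym}
\mu_{\bar i}^jC_{\bar mj}=\mu_{\bar m}^jC_{\bar ij}.
\end{equation}
Tensor indices refer to flat bundles on $M$ associated with $W$, and $\mu$ is a
parallel tensor.
All expressions below therefore descend to $M$.

By (A3), contraction with $C$ on one index maps holomorphic tensor-valued
sections of $\LL$ to holomorphic ones.
Such sections satisfy $\|\nabla\phi\|=O(\sqrt k)\|\phi\|$, by the
Bochner--Kodaira formula.
The term of order $k$ in $C$ is invertible, so the contraction is injective for
large $k$.
Its source and target bundles are smoothly isomorphic by means of $t$.
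By the Riemann--Roch and Kodaira vanishing theorems, it is bijective for large
$k$.
These bounds on $k$ are locally uniform in $b_0$.

Let $\psi\in\HH'_{b_0}$.
There is then a unique holomorphic $\phi^{lj}$ with
\[ C_{\bar il}\,\phi^{lj}=-\mu_{\bar i}^j\,\psi. \]
The $C$'s commute, so (\ref{sym}) gives
$C_{\bar mj}C_{\bar il}(\phi^{lj}-\phi^{jl})=0$.
Hence $\phi$ is symmetric.
The section $\chi=\hf A_lA_j\phi^{lj}$ is holomorphic along the fibres of $q$
and orthogonal to $\HH'_{b_0}$, and it satisfies
\[ A_{\bar i}\chi=A_jC_{\bar il}\phi^{lj}=-\mu_{\bar i}^jA_j\psi. \]
By (A2), the derivative along $u$ of any holomorphic extension of $\psi$
satisfies the same equations.
So $\chi$ is the component of this derivative orthogonal to $\HH'_{b_0}$, and
the curvature of $\HH'$ has $\bra\psi,\F(u,\bar u)\psi\ket=-\|\chi\|^2$.
Integrating by parts and using $C_{\bar jm}^*=C_{\bar mj}$, we find
\[ \|\chi\|^2=\hf\bra\phi^{lj},A_{\bar j}A_{\bar l}\chi\ket
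 =-\hf\bra\phi^{lj},\mu_{\bar l}^mC_{\bar jm}\psi\ket
 =-\hf\big\bra\overline{\mu_{\bar l}^m}\,C_{\bar mj}\phi^{lj},\psi\big\ket
 =\hf\tr(\mu\bar\mu)\,\|\psi\|^2. \]
This proves the formula for the curvature, and part~1.

For part~2, parametrise $j_b$ by symmetric matrices $Z_b$ in the Siegel disc.
By the curvature formula, there is a holomorphic frame of $\HH^{k,0}$ with Gram
matrix $\det(1-Z_b\bar Z_b)^{-1/2}I$.
It is parallel up to a scalar factor.
Polarising in $b$, the matrix of inner products between the frames at $b'$ and
$b$ is $\det(1-Z_b\bar Z_{b'})^{-1/2}I$.
It remains to note that
\[ \frac{|\det(1-Z_b\bar Z_{b'})|^2}
 {\det(1-Z_b\bar Z_b)\det(1-Z_{b'}\bar Z_{b'})}
 =\det\frac{j_b+j_{b'}}2. \]
Indeed, both sides are symplectic invariants, and they agree when $Z_b=0$ and
$Z_{b'}$ is diagonal.
\qed

\section{Rigidity}\label{rig}

From now on $B$ is quasi-projective, and $(M,\om)$, $\Gamma$ and $J_b$
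($b\in\tilde B$) are as in Proposition~\ref{first}.2.
Let $\g_x\subset\rsp(T_xM)$ be the Lie algebra generated by all first
derivatives of $b\mapsto J_b(x)$.
Its properties are collected in Lemma~\ref{alg}.
Our aim is the following

\begin{thm}\label{struct}
If $\kappa$ is independent of $x\in M$, then the family $J_b$ is twisted linear.
\end{thm}

\subsection{Invariant tensors}

The next lemma is the only place where the hypothesis on $B$ is used.
Compare \cite{Sch,Fi}.

\begin{lem}\label{fix}
Let $\Gamma$ act on a compact manifold $Y$ preserving a smooth volume.
Let $E\to Y$ be an equivariant symplectic vector bundle, with a smooth
equivariant family of compatible complex structures $J_b$ which is holomorphic
in $b\in\tilde B$.
Define $\g_y\subset\rsp(E_y)$ as above.
Then, in any tensor power of $E^\CO$,\\
1. a measurable $\Gamma$-invariant field of lines is annihilated by $\g_y$ for
almost all $y$;\\
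2. a measurable $\Gamma$-invariant field of subspaces is $\g_y$-stable for
almost all $y$.\\
The fields need only be defined on a measurable invariant subset of $Y$.
\end{lem}

\pf
Part~2 follows from part~1 by taking top exterior powers.
For part~1, it suffices to treat the derivatives of $J$ in a countable dense
set of directions.
Each tangent vector of $B$ is tangent to an algebraic curve.
We may therefore assume that $B$ is a curve and, after removing points, that it
is hyperbolic of finite area.

Let $b$ be a local coordinate, and write $\hf J\,dJ=\tht\,db+\tht^*d\bar b$.
The connection $\nabla=d-\hf J\,dJ$ along $\tilde B$ preserves $J_b$ and the
metric $\om(\cdot,J_b\cdot)$, and $\tht^*$ is the adjoint of $\tht$.
Say that a tensor has weight $p$ if $J_b$, acting as a derivation, multiplies it
by $\ii p$.
Since the family is holomorphic, $\tht$ raises weights by $2$ and $\tht^*$
lowers them by $2$.
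Flatness of $d$ gives
\[ \nabla_{\bar b}\tht=0,\qquad[\nabla_b,\nabla_{\bar b}]=-[\tht,\tht^*]. \]
By the Schwarz lemma, $|\tht|$ is bounded in the hyperbolic metric, uniformly
in $y$.

Let $e$ span the line at $y$, and let $e=\sum e_p$ be its decomposition into
weights at $b$.
As $e$ is independent of $b$,
\[ \nabla_be_p=-\tht e_{p-2},\qquad\nabla_{\bar b}e_p=-\tht^*e_{p+2}. \]
Let $p$ be the largest weight for which $e_p$ is not identically zero on
$\tilde B\times\{y\}$.
Then $\nabla_{\bar b}e_p=0$ and $\tht e_p=0$.
Hence $\pdr_b\pdr_{\bar b}|e_p|^2=|\nabla_be_p|^2+|\tht^*e_p|^2$.
Outside the discrete zero set of $e_p$, we get
\[ f:=\pdr_b\pdr_{\bar b}\log|e_p|^2
 =\frac{|\tht^*e_p|^2+|(\nabla_be_p)^\perp|^2}{|e_p|^2}\ge0, \]
where $\perp$ denotes the component orthogonal to $e_p$.

We integrate over $(\tilde B\times Y)/\Gamma$.
Suppose that the leafwise differential of a function descends to this quotient
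and is bounded, and that its leafwise Laplacian is bounded.
Then the Laplacian has integral zero.
To see this, integrate first over $Y$, and then use cut-off functions on the
complete surface $B$ of finite area.
By the formulas above, this applies to $\log|e|^2$, and also to
$\log(\epsilon+\rho)$, where $\rho=|e_p|^2/|e|^2$ and $\epsilon>0$.
Since $\log(\epsilon+\rho)$ is a convex function of $\log\rho$,
\[ 0=\int\pdr_b\pdr_{\bar b}\log(\epsilon+\rho)\ \ge\
 \int\frac\rho{\epsilon+\rho}\,\big(f-\pdr_b\pdr_{\bar b}\log|e|^2\big). \]
Letting $\epsilon\to0$ gives $\int f=0$.

So, on almost every leaf, $\tht^*e_p=0$ and $\nabla_be_p$ is a multiple of
$e_p$.
But $\nabla_be_p=-\tht e_{p-2}$ is then orthogonal to $e_p$, and so it vanishes.
Thus $e_p$ is independent of $b$ and is killed by $\tht$ and $\tht^*$.
The line spanned by $e-e_p$ is again an invariant measurable field, and we
conclude by induction on the number of weights.
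\qed

\subsection{Comparison of the tangent spaces}

\begin{prop}\label{frames}
Suppose that $\kappa$ is independent of $x$.
Let $V$ be one tangent space of $M$.
The symplectic maps $V\to T_xM$ which intertwine all the $J_b$ form a smooth
principal bundle $P\to M$ with compact structure group.
\end{prop}

\pf
For $x,x'\in M$, the Hermitian holomorphic line bundles $\det T^{0,1}_{J_b}(x)$
and $\det T^{0,1}_{J_b}(x')$ on $\tilde B$ have the same curvature.
So there is a unitary holomorphic isomorphism $\iota$ between them, unique up to
a phase.
The triples $y=(x,x',\iota)$ form a circle bundle $Y$ over $M\times M$.
The group $\Gamma$ acts on $Y$ preserving the product measure.
We apply Lemma~\ref{fix} to $E_y=T_xM\oplus T_{x'}M$.
The algebra $\g_y\subset\g_x\oplus\g_{x'}$ maps onto both summands.

The symplectic form induces an indefinite Hermitian form on
$\bigwedge^nT_x^\CO M$.
We normalise it to be positive on $\det T^{0,1}_{J_b}(x)$, where it is the given
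metric.
Let $\Omega_b$ be a local holomorphic frame of this line bundle.
Polarising the identity $|\Omega_b|^2=|\iota\Omega_b|^2$, and continuing
analytically, we get
\[ \bra\Omega_{b'},\Omega_b\ket=\bra\iota\Omega_{b'},\iota\Omega_b\ket
 \quad\mbox{for all }b,b'. \]
Hence the span $N_y$ of the vectors $(\Omega_b,\iota\Omega_b)$ is isotropic for
the difference of the two Hermitian forms.
By Lemma~\ref{fix}, it is $\g_y$-stable for almost all $y$.

For such $y$, consider the ideal $\{\xi:(\xi,0)\in\g_y\}$ of $\g_x$.
If it is not zero, then by Lemma~\ref{alg}.2 it contains some $\xi\ne0$ which
anti-commutes with $J_b$.
Then $(\xi\Omega_b,0)\in N_y$.
But $\xi\Omega_b$ is a non-zero vector in
$\bigwedge^{n-1}T^{0,1}\otimes T^{1,0}$, where the Hermitian form is negative
definite.
This is a contradiction.
By symmetry, $\g_y$ is the graph of an isomorphism $\g_x\to\g_{x'}$.

Fix $x$ such that this holds for almost all $x'$.
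By Lemma~\ref{alg}.1 applied to $E_y$, the space $T_{x'}M$ carries a
representation $\varrho$ of $\g_x$ with
\[ J_b(x')=\varrho(H_b)+J^\circ(x'), \]
where $H_b\in\g_x$ is independent of $x'$, and $J^\circ(x')$ is semisimple and
commutes with $\varrho$.
There are only finitely many representations of $\g_x$ of dimension $2n$.
For each of them, the eigenvalues of $J^\circ=J_b-\varrho(H_b)$ lie in a finite
set.
So each function $\tr(J_{b_1}\cdots J_{b_r})$ takes finitely many values on a
dense subset of $M$.
It is continuous, and hence constant.

With respect to the metric of $J_{b_0}$, the transpose of $J_b$ is
$J_{b_0}J_bJ_{b_0}$.
Traces of words in real matrices and their transposes separate the orbits of
the orthogonal group \cite{Pr}.
Choose finitely many $J_b$, including $J_{b_0}$, which generate the same
associative algebra on $V$ as all of them.
At all points of $M$, these tuples lie in a single orthogonal orbit.
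An orthogonal map which intertwines them is symplectic.
It also intertwines the remaining $J_b$, because any polynomial relation $r=0$
is equivalent to $\tr(r\,{}^T\!r)=0$.
The orbit is a compact submanifold, so $P$ is a smooth bundle.
\qed

\subsection{The invariant connection and the linear quotient}

\noindent{\em Proof of Theorem~\ref{struct}:}
Let $\g\subset\rsp(V)$ and $V=V_0\oplus V_1$ be as in Lemma~\ref{alg}, and let
$TM=T_0\oplus T_1$ be the associated splitting.
Let $\kk$ be the Lie algebra of the structure group of $P$.
It commutes with $\g$.

\smallskip\noindent{\em Step 1: an invariant connection.}
Connections on $P$ are the linear connections for which $\om$ and all the $J_b$
are parallel.
Since $\kk$ consists of skew-symmetric operators, such a connection is
determined by its torsion.
The possible torsions form an affine bundle modelled on the image $D_\kk$ of
$T^*M\otimes\kk$ under skew-symmetrisation.
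The linear span of this affine bundle is $\Gamma$-invariant, hence $\g$-stable
almost everywhere by Lemma~\ref{fix}.
As $\g$ is semisimple, it acts trivially on the quotient of this span by
$D_\kk$.

The orthogonal complement of $D_\kk$, for the metric of $J_b$, is $\g$-stable
and therefore independent of $b$ (Lemma~\ref{alg}.1).
Let $\nabla$ be the connection whose torsion $\tau$ lies in this complement.
It is $\Gamma$-invariant.
Let $R$ be its curvature.
By Lemma~\ref{fix} and continuity, $\g$ annihilates $\tau$, $R$, $\nabla\tau$
and $\nabla R$.
The generators of $\g$ are parallel, so $\g$ also annihilates $\nabla_h\tau$ and
$\nabla_hR$ for each vector $h$.
Comparing the two statements gives $\nabla_{\xi h}\tau=\nabla_{\xi h}R=0$ for
$\xi\in\g$.
Thus
\begin{equation}\label{par}
\nabla_h\tau=0,\qquad\nabla_hR=0,\qquad h\in T_1.
\end{equation}

\smallskip\noindent{\em Step 2: the brackets along $T_1$.}
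On $P$ we have the standard horizontal and the fundamental vector fields $X_a$,
for $a\in V\oplus\kk$.
Write $[X_a,X_{a'}]=X_{\gamma(a,a')}$.
At each point of $P$, the bracket $\gamma$ is $\g$-equivariant, with $\g$ acting
trivially on $\kk$.
By (\ref{par}), the function $\gamma$ is killed by all $X_h$ with $h\in V_1$,
and hence by their iterated commutators.
By induction, these commutators are the fields of the corresponding iterated
$\gamma$-brackets.

Fix a point of $P$, and let $\fl\subset V\oplus\kk$ be generated by $V_1$ under
$\gamma$ at that point.
The derivative of $\gamma$ along $X_a$ vanishes there for all $a\in\fl$.
So the Jacobi identity for vector fields makes $\fl$ a Lie algebra.
Since $d\om=0$, the form $\om$, extended by zero on $\kk$, is a $2$-cocycle on
$\fl$.
By Lemma~\ref{nil}, $\gamma(V_1,V_1)$ lies in $V_0\oplus\kk$ and is central in
$\fl$.
In terms of $\tau$ and $R$, this says that
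\begin{equation}\label{two}
\tau(h,h')\in T_0,\qquad R(h,h')h''=\tau(\tau(h,h'),h''),
\qquad h,h',h''\in T_1.
\end{equation}

\smallskip\noindent{\em Step 3: a flat connection on $T_1$.}
Let $v,v'$ denote vectors in $T_0$.
As $\tau$ is $\g$-invariant, $\tau(v,v')$ lies in $T_0$ and $\tau(v,\cdot)$
commutes with $\g$.
So $\tau(v,\cdot)$ preserves $T_1$ and commutes with every $J_b$ there
(Lemma~\ref{alg}.3).
Define a connection on $T_1$ by
\[ D_v=\nabla_v-\tau(v,\cdot),\qquad D_h=\nabla_h. \]
It is $\Gamma$-invariant, and every $J_b$ is parallel for it.
Regard the projection $\pr_1$ onto $T_1$ as a $T_1$-valued $1$-form.
By the first part of (\ref{two}) and the definition of torsion, $d^D\pr_1=0$.

The curvature $R^D$ is $\g$-invariant by Lemma~\ref{fix}, and its values commute
with $\g$.
Hence $R^D(v,\xi h)=0$ for $\xi\in\g$, that is, $R^D(v,h)=0$.
The Bianchi identity $R^D\wedge\pr_1=0$ gives $R^D(v,v')=0$.
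Finally, $R^D(h,h')=R(h,h')-\tau(\tau(h,h'),\cdot)$, which vanishes by
(\ref{two}).
So $D$ is flat.

Let $W$ be the space of $D$-parallel sections of $T_1$ over $\tilde M$, with the
complex structures $j_b$ induced by $J_b$.
Then $\pr_1$ is a closed $W$-valued $1$-form on $\tilde M$.
Let $q$ be a primitive.
It is an affinely equivariant submersion with $\ker dq=T_0$, and it satisfies
(i) of Definition~\ref{tl}.
The field $Y_w$ is the section $w$ itself.
Thus $\nabla_{Y_w}Y_{w'}=0$, and so $Y_w$ kills the functions $t$.
Moreover $\nabla_vY_w=\tau(v,Y_w)$, which gives $[Y_w,v]=\nabla_{Y_w}v$.
Hence the flow of $Y_w$ preserves the complex structure of $T_0$.
This is (ii).
\qed

\subsection{Constant scalar curvature}

It remains to obtain the hypothesis of Theorem~\ref{struct} when $s=\hf$.
If every fibre has constant scalar curvature, then the constant is determined by
$[\om]$ and $c_1(M)$, so the following result applies.

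\begin{prop}\label{csc}
If the scalar curvature of $(M,\om,J_b)$ at each point is independent of $b$,
then $\kappa$ is independent of $x$.
\end{prop}

\pf
Let $p(b)=T^{0,1}_{J_b}(x)$, a point of the complex Lagrangian Grassmannian
$\Lambda$ of $T_xM$.
Let $\ZZ\subset\Lambda$ be the Zariski closure of $p(\tilde B)$.
Apply Lemma~\ref{fix} to the homogeneous parts of its ideal in the Pl\"ucker
embedding.
For almost all $x$, it follows that $\ZZ$ is stable under the group $G^\CO$ with
Lie algebra $\g_x^\CO$.
By Lemma~\ref{alg}, $\ZZ$ is then a single $G^\CO$-orbit and
$H^0(\ZZ,T\ZZ)=\g_x^\CO$.

\smallskip\noindent{\em Step 1: the derivative of $p$ along $M$ is a rational
function of $p$.}
Take complex Darboux coordinates $z^i$ centred at $x$.
The $(1,0)$-forms of $J_b$ are spanned by $\eta^i=dz^i+Z^{ij}d\bar z^j$, where
$Z$ is symmetric and holomorphic in $b$.
The frame $\eta^1\wedge\cdots\wedge\eta^n$ of $\KK$ has squared norm
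$\det(1-Z\bar Z)$.
In this frame, the Chern connection form is
\[ \vartheta=\beta-\bar\beta+\pdr_{J_b}\log\det(1-Z\bar Z),\qquad
 \beta=\beta_j\big[(1-\bar ZZ)^{-1}\bar\eta\big]^j,\qquad
 \beta_j=-\sum_i\frac{\pdr Z^{ij}}{\pdr z^i}. \]
The scalar curvature is a constant multiple of
$S=\sum_ld\vartheta(\pdr_l,\pdr_{\bar l})$.
This is a rational function $S(\zeta,\bar\zeta)$ of the $2$-jet $\zeta$ of $Z$
at $x$ and its conjugate, regular where $\det(1-Z\bar Z)\ne0$.
For jets with $Z(x)=0$, it is
\begin{equation}\label{S}
S=|\pdr Z|^2+|\bar\pdr Z|^2+2\sum_j|\beta_j|^2
 +(\mbox{terms linear in the second derivatives}).
\end{equation}

Let $\ZZ_2$ be the Zariski closure of the $2$-jets $\zeta_b$.
It is irreducible.
Polarising the hypothesis in $b$ shows that $S(\zeta_b,\bar\zeta_{b'})$ is
constant.
Hence $S(\zeta,\bar\zeta')$ is constant for $\zeta,\zeta'\in\ZZ_2$, wherever it
is regular.
Suppose that $\zeta$ and $\zeta'$ both have $Z(x)=0$.
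Then
\[ S(\zeta,\bar\zeta)-S(\zeta,\bar\zeta')-S(\zeta',\bar\zeta)
 +S(\zeta',\bar\zeta')=0. \]
The left side is the positive definite form in (\ref{S}), evaluated on the
difference of the first derivatives.
So $\zeta$ and $\zeta'$ have the same $1$-jet.
A real linear symplectic change of coordinates moves any point of the Siegel
disc to $0$.
Thus, on $\ZZ_2$, the $0$-jet determines the $1$-jet over the part of $\ZZ$ in
the Siegel disc.
This part is non-empty and open.
It follows that the derivative $dp(b)\in T_x^*M\otimes T_{p(b)}\Lambda$ is the
value at $p(b)$ of a rational section of $T_x^*M\otimes T\Lambda$ over $\ZZ$.

\smallskip\noindent{\em Step 2: the tangential part can be removed.}
The decomposition $\rsp(T_xM)=\g_x\oplus\g_x^\perp$, orthogonal for the trace
form, is stable under $\ad J_b$.
It gives a $G^\CO$-equivariant projection $T\Lambda|_\ZZ\to T\ZZ$.
The projection of $dp$ is a rational section $\phi$ of $T_x^*M\otimes T\ZZ$.
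We may compute $dp$ with any connection preserving $\om$, in place of the flat
connection of the chart.
This changes $\phi$ by an element of the real space $T_x^*M\otimes\g_x$, and all
such elements occur.

For each $d$, consider the forms $f$ of degree $d$ in the Pl\"ucker coordinates
such that $f\phi=\sum f_i\xi_i$ on $\ZZ$, for some forms $f_i$ of degree $d$ and
some $\xi_i\in T_x^*M\otimes\g_x^\CO$.
This space is independent of the connection, so it gives a $\Gamma$-invariant
field.
The field is measurable, since it is defined by linear equations at a countable
dense set of $b$.
For large $d$ it contains a form which is not identically zero on $\ZZ$.
By Lemma~\ref{fix} it is $G^\CO$-stable for almost all $x$, and then it has no
common zero on $\ZZ$.
Therefore $\phi$ is regular, that is, $\phi\in T_x^*M\otimes\g_x^\CO$.

The imaginary part of $\phi$ is a measurable $\Gamma$-invariant tensor.
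By Lemma~\ref{fix} it is a $\g_x$-equivariant map $T_xM\to\g_x$, and by
Lemma~\ref{alg}.4 it vanishes.
So for almost all $x$ there is a connection $\nabla$ preserving $\om$ for which
$\phi=0$ at $x$.
This means that $\nabla_vJ_b\in\g_x^\perp$ for all $v\in T_xM$ and all $b$.
Differentiating in $b$ gives $\nabla_v\dot J\in\g_x^\perp$, whereas
$\dot J\in\g_x$.
Hence $v\tr(\dot J^2)=0$ almost everywhere, and so everywhere.
\qed

\section{Concluding remarks}\label{con}

Theorem~\ref{main} shows that, for algebraic families of compact phase spaces,
the projection connection is projectively flat for only one reason.
The directions in which the polarisation moves must integrate to a linear phase
space.
The Stone--von~Neumann theorem then operates as it does in \cite{Wu}, except
that Planck's constant is replaced by the commuting operators $C_{\bar ij}$.
The curvature does not depend on Planck's constant, so it does not see this
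replacement.
For the same reason, the two conclusions of the linear theory are not
independent.
Over a quasi-projective base, projective flatness without correction already
forces flatness with correction, apart from the scalar $kc$ which comes from the
base.

Two cases are left open.
With metaplectic correction, the term $\kappa$ disappears from
Theorem~\ref{MZ}.2, and for metrics of non-constant scalar curvature one must
use the next order.
The flat quantisation of cotangent bundles of compact groups \cite{LS} indicates
that compactness of the fibres will be essential there.
The other case is that of a base such as a disc, with no symmetry.
Theorem~\ref{flat} still applies, but Lemma~\ref{fix} does not, and we do not
know whether further examples exist.

\appendix
\section{Families of linear complex structures}\label{A}

\subsection{The Lie algebra of a family}

Let $J_b$ be a holomorphic family of compatible complex structures on a
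symplectic vector space $(V,\om)$, parametrised by a connected complex manifold.
Let $\g\subset\rsp(V)$ be generated by the first derivatives of $J_b$, and let
$G$ be the corresponding connected group.

\begin{lem}\label{alg}
1. The algebra $\g$ is semisimple, and it is closed under adjoints for each
metric $\om(\cdot,J_b\cdot)$.
The $J_b$ are conjugate under $G$.
We have $J_b=H_b+J^\circ$, where $H_b\in\g$, and $J^\circ$ is semisimple,
independent of $b$ and commutes with $\g$.\\
2. Each non-zero ideal of $\g$ contains a non-zero element which anti-commutes
with $J_b$.
The $G^\CO$-orbit of $V_{J_b}^{0,1}$ in the complex Lagrangian Grassmannian is
compact, and its algebra of holomorphic vector fields is $\g^\CO$.\\
3. Let $V_0$ be the space of $\g$-invariant vectors and let $V_1=\g V$.
Then $V=V_0\oplus V_1$ is $\om$-orthogonal and $J_b$-stable, and $J_b=J^\circ$
on $V_0$.
An endomorphism of $V_1$ which commutes with $\g$ commutes with $J_b$.
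There is no non-zero isotropic submodule of $V_1$.\\
4. $\Hom_\g(V,\g)=0$.
\end{lem}

\pf
1. The differences $J_b-J_{b'}$ lie in $\g$.
If $\dot J$ is a derivative at $b'$, then so is $J_{b'}\dot J$, because the
family is holomorphic.
Hence $[J_b,\dot J]=[J_b-J_{b'},\dot J]+2J_{b'}\dot J\in\g$, so $J_b$
normalises $\g$.
The adjoint of $\xi\in\rsp(V)$ is $J_b\xi J_b$, and $J_b=\exp(\frac\pi2J_b)$.
So $\g$ is closed under adjoints.
It is therefore reductive, with non-degenerate trace form.

The algebra $\g^\CO$ is generated by the nilpotent operators $\pdr_bJ$ and
$\pdr_{\bar b}J$.
A central element is orthogonal to these and to all brackets, and so it is zero.
Thus $\g$ is semisimple.
The equation $\dot J=[-\hf J\dot J,J]$ shows that the $J_b$ are conjugate under
$G$.
The derivation $\ad J_b$ of $\g$ is inner, which defines $H_b$.
Two of the operators $J_b-H_b$ differ by a central element of $\g$, so they are
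equal.
The resulting $J^\circ\in\rsp(V)$ commutes with $J_b$.
It is therefore skew-symmetric, and hence semisimple.

2. Ideals are stable under $\ad J_b$.
If an ideal commutes with one $J_b$, then by conjugation it commutes with all of
them.
It is then central, and so zero.
This proves the first claim.
Let $\pp^\pm\subset\g^\CO$ be the eigenspaces of $\ad J_b$ with eigenvalues
$\pm2\ii$.
They are abelian, and by the first claim they generate $\g^\CO$.
The stabiliser of $V^{0,1}_{J_b}$ is the parabolic subalgebra with nilradical
$\pp^-$.
So the orbit is a compact Hermitian symmetric space on which $\g^\CO$ acts
effectively, and the assertion about vector fields is classical.

3. The first assertions follow from part~1.
We have $\pp^-V^\CO\subset V_1^{0,1}$.
A vector of $V_1^{0,1}$ orthogonal to $\pp^-V^\CO$ is killed by $\pp^+$, and it
is also killed by $\pp^-$, so it is zero.
Thus $V_1^{0,1}=\pp^-V^\CO$, and likewise $V_1^{1,0}=\pp^+V^\CO$.
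Both spaces are preserved by any endomorphism commuting with $\g$.
If $z$ lies in an isotropic submodule, then so do $\dot Jz$ and $J\dot Jz$.
Hence $\om(\dot Jz,J\dot Jz)=0$ for every derivative $\dot J$, and $z\in V_0$.

4. On each simple ideal of $\g^\CO$, the element $H_b$ has the three eigenvalues
$0,\pm2\ii$.
Each irreducible constituent of $V^\CO$ occurs in an eigenspace of $J^\circ$,
where $H_b=J_b-J^\circ$ has at most two eigenvalues.
\qed

\subsection{A nilpotency lemma}

\begin{lem}\label{nil}
Let $\fl$ be a finite-dimensional Lie algebra on which $\g$ acts by derivations.
Suppose that $\fl=V_1\oplus\fl^0$ as a module, where $\fl^0$ is trivial, and
that $V_1$ generates $\fl$.
Suppose that $\om|_{V_1}$ extends to a $2$-cocycle $\om$ on $\fl$ with
$\om(V_1,\fl^0)=0$.
Then $[V_1,V_1]$ is central and is contained in $\fl^0$.
\end{lem}

\pf
The algebra $\g$ acts on the quotient of $\fl$ by its radical through inner
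derivations.
The image of $\g$ is a submodule of this quotient isomorphic to an ideal of
$\g$.
By Lemma~\ref{alg}.4 it is zero.
So $V_1=\g V_1$ lies in the radical, and $\fl$ is solvable.
Derivations of a solvable Lie algebra map it into its nilradical.
Hence $V_1$ lies in the nilradical, and $\fl$ is nilpotent.

We may assume that $V_1\ne0$.
Let $\fl_1=\fl$ and $\fl_{r+1}=[\fl,\fl_r]$.
These ideals are $\g$-stable.
Let $r$ be the largest index for which $\fa=\fl_r\cap V_1$ is not zero.
Then $\fl_{r+1}\subset\fl^0$, and
$[\fl_{r+1},V_1]\subset\fl_{r+1}\cap V_1=0$.
So $\fl_{r+1}$ is central.
By the cocycle identity, it is $\om$-orthogonal to $\fl_2$.
It is also orthogonal to $V_1$, and hence to $\fl=V_1+\fl_2$.
Applying the cocycle identity again gives $\om(\fl_2,\fl_r)=0$.
If $r\ge2$, then $\fa$ is a non-zero isotropic submodule of $V_1$, contrary to
Lemma~\ref{alg}.3.
Therefore $r=1$.
\qed

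\end{document}
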